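\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{conjecture}{Conjecture}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\cd{\mathcal{D}}

\title[Duffin-Schaeffer with extra divergence: a short proof]{The Duffin-Schaeffer Conjecture\\ with extra divergence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi:\N\to[0,\infty)$. Beresnevich, Harman, Haynes and Velani proved that, for almost every $x$, the inequality $|nx-a|<\psi(n)$ has infinitely many coprime solutions $a,n$, provided that
\[
\sum_{n\ge 16}\frac{\varphi(n)\psi(n)}{n\exp(c(\log\log n)(\log\log\log n))}=\infty
\]
for some $c>0$. We give a short proof from Parseval's identity and Mertens' bound for a product over primes. It needs no overlap estimate, sieve or zero-one law, and no earlier case of the Duffin-Schaeffer Conjecture.
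\\[3ex]
{\it Keywords: Duffin-Schaeffer conjecture, metric number theory, Ramanujan sums}\\
{\it Mathematics Subject Classification 2020: 11J83, 11K60, 11L03}
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\varphi$ and $\mu$ are the functions of Euler and M\"obius, $p$ is a prime, $e(t)=e^{2\pi it}$, and $\lambda$ is Lebesgue measure on $\R/\Z$. We write $A\ll B$ when $|A|\le CB$ for a constant $C$.

To a function $\psi:\N\to[0,\infty)$ we attach the following subsets of $\R/\Z$:
\[
\E_n:=\bigcup_{\substack{1\le a\le n\\ \gcd(a,n)=1}}\left(\frac{a-\psi(n)}{n},\frac{a+\psi(n)}{n}\right),
\qquad W(\psi):=\limsup_{n\to\infty}\E_n .
\]
We also put
\[
\Psi(N):=\sum_{n\le N}\frac{\varphi(n)\psi(n)}{n}.
\]
If $\Psi$ is bounded then $W(\psi)$ is null, by the Borel-Cantelli Lemma. Duffin and Schaeffer \cite{DS} proposed a strong converse.

\begin{conjecture}[Duffin-Schaeffer 1941]
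If $\Psi$ is unbounded then $\lambda(W(\psi))=1$.
\end{conjecture}

This is now a theorem of Koukoulopoulos and Maynard \cite{KM}, whose proof has been simplified by Hauke-Treuer, Vazquez and Walker \cite{HVW}. While it was still open, Haynes, Pollington and Velani \cite{HPV} began a study of what can be proved under ``extra divergence''.

\begin{question}
Which functions $f$ have the property that $\lambda(W(\psi))=1$ for every $\psi$ with
\begin{equation}\label{extra}
\sum_{n=1}^{\infty}f\left(\frac{\psi(n)}{n}\right)\varphi(n)=\infty\ ?
\end{equation}
\end{question}

Beresnevich, Harman, Haynes and Velani \cite{BHHV} improved on the answer in \cite{HPV}. They stated their result in two forms.

\begin{theorem}[\cite{BHHV}]\label{thm1}
Let $c>0$, and let $f:[0,\infty)\to[0,\infty)$ satisfy $f(0)=0$ and
\[
f(x)=x\exp\bigl(-c(\log(-\log x))(\log\log(-\log x))\bigr)
\]
for all sufficiently small $x>0$. Then \eqref{extra} implies that $\lambda(W(\psi))=1$.
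\end{theorem}

In \cite{BHHV} the remaining values of $f$ are also prescribed, but they will play no part.

\begin{theorem}[\cite{BHHV}]\label{thm2}
We have $\lambda(W(\psi))=1$ whenever there is a $c>0$ for which
\begin{equation}\label{nextra}
\sum_{n=16}^{\infty}\frac{\varphi(n)\psi(n)}{n\exp(c(\log\log n)(\log\log\log n))}=\infty .
\end{equation}
\end{theorem}

The proof in \cite{BHHV} rests on four earlier results. The Erd\H{o}s-Vaaler Theorem \cite{E,V} disposes of small values of $\psi$, and a theorem of Pollington and Vaughan \cite[Theorem 2]{PV} disposes of large values. An overlap estimate, proved with a sieve in \cite{PV}, bounds $\lambda(\E_m\cap\E_n)$. It is applied after cutting $\N$ into blocks and averaging over rescalings of $\psi$ in each block. Finally, Gallagher's zero-one law \cite{G} turns positive measure into full measure. Aistleitner, Lachmann, Munsch, Technau and Zafeiropoulos \cite{ALMTZ} used the same ingredients, with a finer average, to replace the exponential in \eqref{nextra} by $(\log n)^{\varepsilon}$. Aistleitner \cite{A} added estimates for GCD sums and reached $(\log\log n)^{\varepsilon}$. The proofs of the full conjecture in \cite{KM,HVW} also start from an overlap estimate.

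Our purpose is to prove Theorems \ref{thm1} and \ref{thm2} with none of these tools. Both follow in a few lines from the next statement.

\begin{theorem}\label{thm3}
Let $\psi:\N\to[0,\infty)$ be any function with $\lambda(W(\psi))<1$. Then $\Psi(N)\ll(\log N)^2$ for $N\ge2$, where the implied constant depends on $\psi$.
\end{theorem}

As a statement this is weaker than the results of \cite{ALMTZ,A,KM}; our contribution is the proof. Besides Parseval's identity it uses two textbook facts \cite[Theorems 271 and 429]{HW}, namely the formula for Ramanujan's sum and Mertens' bound:
\begin{gather}
\sum_{\substack{1\le a\le n\\ \gcd(a,n)=1}}e(-ak/n)=\sum_{r\mid\gcd(n,k)}r\,\mu(n/r)\qquad(n\in\N,\ k\in\Z),\label{ram}\\
\prod_{p\le N}\left(1-\frac1p\right)^{-1}\ll\log N\qquad(N\ge2).\label{mertens}
\end{gather}

The closest earlier argument that we know is that of Yu \cite{Yu}, who follows a method of LeVeque. Like us, Yu expands the counting function in a Fourier series involving Ramanujan sums, and obtains full measure from a variance bound. He estimates each pair of denominators separately, in absolute value. This allows inhomogeneous shifts, but it loses powers of the divisor function, which is too much for Theorem \ref{thm2}. Here we keep all the denominators together and apply Parseval's identity a second time, modulo a common multiple of them.

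\section{The basic framework}

Everything rests on one inequality. It says that the variance of the number of reduced fractions in a random interval is not much larger than its mean, whatever denominators are allowed.

\begin{lemma}\label{lem}
Let $Q\in\N$, let $\cd$ be any set of positive divisors of $Q$, and put $M=\sum_{n\in\cd}\varphi(n)$. Given $\delta>0$, let $g(x)$ be the number of reduced fractions $a/n$, with $a\in\Z$ and $n\in\cd$, such that $|x-a/n|<\delta$. Then
\[
\int_0^1\bigl(g(x)-2\delta M\bigr)^2\,dx\ \le\ 2\delta M\,\frac{Q}{\varphi(Q)}.
\]
\end{lemma}

\begin{proof}
For $k\in\Z$ put
\[
F(k)=\sum_{n\in\cd}\ \sum_{\substack{1\le a\le n\\ \gcd(a,n)=1}}e(-ak/n).
\]
Every $n\in\cd$ divides $Q$, so \eqref{ram} shows that $F(k)=F(\gcd(k,Q))$. The $M$ fractions $a/n$ in this sum are reduced, so they are \emph{distinct} multiples of $1/Q$ in $(0,1]$. Parseval's identity on $\Z/Q\Z$ therefore gives
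\begin{equation}\label{finite}
QM=\sum_{k=1}^{Q}|F(k)|^2=\sum_{d\mid Q}\varphi(Q/d)\,|F(d)|^2\ \ge\ \varphi(Q)\sum_{d\mid Q}\frac{|F(d)|^2}{d}.
\end{equation}
Here we grouped the $k$ according to $d=\gcd(k,Q)$. We then used $\varphi(Q/d)\ge\varphi(Q)/d$, which holds because each prime factor of $Q/d$ divides $Q$.

The function $g$ has period $1$ and mean $2\delta M$. For $k\ne0$ its $k$th Fourier coefficient is $F(k)w(k)$, where
\[
w(k)=\int_{-\delta}^{\delta}e(-kt)\,dt=\frac{\sin(2\pi k\delta)}{\pi k}.
\]
Let $d\in\N$ and let $\theta$ be the fractional part of $2d\delta$. By Parseval's identity for the indicator function of an interval of length $\theta$ in $\R/\Z$,
\begin{equation}\label{multiples}
\sum_{l\ne0}w(dl)^2=\frac1{d^2}\sum_{l\ne0}\left(\frac{\sin(\pi l\theta)}{\pi l}\right)^2=\frac{\theta-\theta^2}{d^2}\le\frac{2\delta}{d}.
\end{equation}

Now apply Parseval's identity to $g$, and again group the $k$ according to $d=\gcd(k,Q)$. Each $k$ is a multiple of its $d$, so by \eqref{multiples}
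\[
\int_0^1(g-2\delta M)^2=\sum_{k\ne0}|F(k)|^2w(k)^2
\le\sum_{d\mid Q}|F(d)|^2\sum_{l\ne0}w(dl)^2
\le2\delta\sum_{d\mid Q}\frac{|F(d)|^2}{d}.
\]
The lemma follows from \eqref{finite}.
\end{proof}

The equalities in \eqref{finite} are classical. They express the orthogonality of Ramanujan sums, in the form used in Cohen's theory of even functions modulo $Q$ (see \cite{C,TH}). For a single denominator, Lemma \ref{lem} concerns the variance of reduced residues in short intervals, for which sharper estimates are in \cite{HS,MV}.

It may help to see why the usual obstacle does not appear. As is stressed in \cite[\S2]{BHHV}, an individual overlap $\lambda(\E_m\cap\E_n)$ can exceed $\lambda(\E_m)\lambda(\E_n)$ by an unbounded factor. If one bounds the second moment pair by pair, that factor multiplies the \emph{square} of the mean, and it must be removed however large the mean is. In Lemma \ref{lem} the loss $Q/\varphi(Q)$ multiplies only the mean itself, so extra divergence absorbs it. The size of $Q$ does not matter, and we shall take $Q=N!$.

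\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\lambda(W(\psi))<1$, there is an $m$ for which the complement $U$ of $\bigcup_{n\ge m}\E_n$ has positive measure. Setting $\psi(n)=0$ for $n<m$ changes $\Psi$ by a bounded amount, so we may suppose that $U$ meets none of the sets $\E_n$. In particular $\psi(n)/n\le1$ for every $n$, since otherwise $\E_n=\R/\Z$.

Let $N\ge2$ and $\delta>0$, and apply Lemma \ref{lem} with
\[
Q=N!,\qquad\cd=\{n\le N:\ \psi(n)/n\ge\delta\},\qquad M=M(\delta)=\sum_{n\in\cd}\varphi(n).
\]
The function $g$ vanishes on $U$, so
\[
\lambda(U)\,\bigl(2\delta M(\delta)\bigr)^2\le2\delta M(\delta)\prod_{p\le N}\left(1-\frac1p\right)^{-1}.
\]
By \eqref{mertens} we obtain $M(\delta)\ll\delta^{-1}\log N$, with a constant depending only on $\lambda(U)$. Trivially $M(\delta)\le N^2$ as well. Hence
\[
\Psi(N)=\int_0^1M(\delta)\,d\delta\ \ll\ \int_0^{N^{-2}}N^2\,d\delta+\int_{N^{-2}}^1\frac{\log N}{\delta}\,d\delta\ \ll\ (\log N)^2.\qedhere
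\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Suppose that $\lambda(W(\psi))<1$. We show that the series in \eqref{extra} and \eqref{nextra} both converge. First,
\begin{equation}\label{cube}
\sum_{n\ge2}\frac{\varphi(n)\psi(n)}{n(\log n)^3}<\infty,
\end{equation}
because by Theorem \ref{thm3} the terms with $2^{2^j}\le n<2^{2^{j+1}}$ contribute $\ll4^j/8^j$ for each $j\ge0$. The exponential in \eqref{nextra} exceeds $(\log n)^3$ for large $n$, and this proves Theorem \ref{thm2}.

For Theorem \ref{thm1} put $x_n=\psi(n)/n$. We have $n/\varphi(n)\ll\log n$ by \eqref{mertens}, so Theorem \ref{thm3} gives $x_n\le\Psi(n)/\varphi(n)\ll(\log n)^3/n$. Thus $x_n\le n^{-1/2}$ for large $n$. Since $f(0)=0$ and $f(x)\le x(-\log x)^{-3}$ for small $x>0$, it follows that $f(x_n)\le8x_n(\log n)^{-3}$ for large $n$. The series in \eqref{extra} now converges by comparison with \eqref{cube}.
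\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C.~Aistleitner, \emph{Decoupling theorems for the Duffin-Schaeffer problem}, arXiv:1907.04590.

\bibitem{ALMTZ} C.~Aistleitner, T.~Lachmann, M.~Munsch, N.~Technau and A.~Zafeiropoulos, \emph{The Duffin-Schaeffer conjecture with extra divergence}, Adv. Math. 356 (2019), 106808.

\bibitem{BHHV} V.~Beresnevich, G.~Harman, A.~Haynes and S.~Velani, \emph{The Duffin-Schaeffer conjecture with extra divergence II}, Math. Z. 275 (2013), 127--133.

\bibitem{C} E.~Cohen, \emph{A class of arithmetical functions}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 939--944.

\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{E} P.~Erd\H{o}s, \emph{On the distribution of the convergents of almost all real numbers}, J. Number Theory 2 (1970), 425--441.

\bibitem{G} P.~X.~Gallagher, \emph{Approximation by reduced fractions}, J. Math. Soc. Japan 13 (1961), 342--345.

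\bibitem{HW} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HVW} M.~Hauke-Treuer, S.~Vazquez and A.~Walker, \emph{Proving the Duffin-Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{HS} M.~Hausman and H.~N.~Shapiro, \emph{On the mean square distribution of primitive roots of unity}, Comm. Pure Appl. Math. 26 (1973), 539--547.

\bibitem{HPV} A.~Haynes, A.~Pollington and S.~Velani, \emph{The Duffin-Schaeffer Conjecture with extra divergence}, Math. Ann. 353 (2012), 259--273.

\bibitem{KM} D.~Koukoulopoulos and J.~Maynard, \emph{On the Duffin-Schaeffer conjecture}, Ann. of Math. (2) 192 (2020), 251--307.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. (2) 123 (1986), 311--333.

\bibitem{PV} A.~D.~Pollington and R.~C.~Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990), 190--200.

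\bibitem{TH} L.~T\'oth and P.~Haukkanen, \emph{The discrete Fourier transform of $r$-even functions}, arXiv:1009.5281.

\bibitem{V} J.~D.~Vaaler, \emph{On the metric theory of Diophantine approximation}, Pacific J. Math. 76 (1978), 527--539.

\bibitem{Yu} H.~Yu, \emph{A Fourier analytic approach to inhomogeneous Diophantine approximation}, arXiv:1704.04691.

\end{thebibliography}

\end{document}
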